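\documentclass[11pt, a4paper, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[equation]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hh}{\mathbb{H}^2}
\newcommand{\SI}{\Sigma_{\rm I}}
\newcommand{\SII}{\Sigma_{\rm II}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{The Dirichlet spectrum and the number of holes:\\
counterexamples and audible invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Can one hear how many components the smooth boundary of a compact
connected Riemannian manifold has? We show that in every dimension $n\ge2$ one
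cannot. For $n\ge3$ our examples are orientable and have the same Dirichlet and
the same Neumann spectra. For $n=2$ they are non-orientable hyperbolic surfaces
with geodesic boundary, and we prove that the only topological information in
the Dirichlet spectrum of such surfaces is their non-orientability and their
Euler characteristic.
\end{abstract}

{\small \textbf{Keywords:} Laplacian, isospectrality, boundary components,
hyperbolic surface, orientability.}

\medskip
\noindent{\small \textbf{2020 Mathematics Subject Classification:}
58J53, 58J50, 11F72.}

\section{Introduction}\label{sec:intro}

Let $M$ be a compact connected Riemannian manifold with smooth non-empty
boundary. We call the connected components of $\partial M$ the \emph{holes} of
$M$ and denote their number by $b(M)$. Is $b(M)$ determined by the eigenvalues
of the Dirichlet Laplacian on $M$?

For a smooth planar domain the answer is yes. This was suggested by Kac
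\cite{K} and follows from the theorem of McKean and Singer \cite{MS} that the
constant term in the heat trace of a surface is $\chi(M)/6$. On a general
surface this term mixes the holes with the genus, and in higher dimensions the
heat invariants do not count the holes at all. The Steklov spectrum of a
surface, by contrast, determines both the number of holes and their lengths
\cite{GPPS}.

Sunada's construction \cite{Sun}, applied to coverings of a manifold with
boundary, cannot give a counterexample. Indeed, the number of holes above a
given hole is the number of orbits of its fundamental group on a fibre, and
this is determined by the permutation character. Gluing tiles by reflections,
as in \cite{GWW}, is more flexible. In this way B\'erard and Webb \cite{BW}
showed that the Neumann spectrum of a surface does not detect orientability,
and Herbrich \cite{Her} that the Dirichlet spectrum does not detect
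connectedness. Their examples are flat and have corners. For connected
manifolds with smooth boundary, our question has to our knowledge been open in
every dimension.

We answer it negatively for all $n\ge2$. Thus two smooth drums may sound the
same although one is fastened along a single rim and the other along two. Our
main example, a Klein bottle with one hole and a projective plane with two
holes, is treated in sections~\ref{subs:ME}--\ref{subs:proof}. In
sections~\ref{subs:all} and~\ref{subs:fam} we extend it to all non-orientable
topological types with $\chi<0$, and to arbitrarily large families.
Section~\ref{subs:or} gives orientable examples in every dimension $n\ge3$;
these are Neumann isospectral as well. The proofs split the spectrum of a
space with commuting involutions into spectra of mixed Dirichlet-Neumann
problems, a technique used in \cite{JLNP,LPP}. The pieces are then matched by
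symmetries which exist on the quotient only.

In sections~\ref{subs:hear}--\ref{subs:nes} we turn to positive results for
hyperbolic surfaces with geodesic boundary. Adapting an argument of Doyle and
Rossetti \cite{DR1,DR2}, we show that the Dirichlet spectrum detects
orientability, so the phenomenon of \cite{BW} has no Dirichlet counterpart in
this class. We do not settle whether one can hear the number of holes of an
\emph{orientable surface}; this case is discussed in section~\ref{subs:open}.

\section{Isospectral surfaces with different numbers of holes}\label{sec:surf}

Unless stated otherwise, a \emph{hyperbolic surface} is compact and connected,
has curvature $-1$, and has non-empty geodesic boundary. It need not be
orientable. All spectra are counted with multiplicities.

\subsection{Main Example}\label{subs:ME}

Let $\Pi\subset\Hh$ be the regular right-angled pentagon, with sides
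$a,s,b,c,d$ in cyclic order. Its reflection $\tau$ in the line through the
vertex $c\cap d$ and the midpoint of $s$ exchanges $a$ with $b$, and $c$ with
$d$.

Take four copies $\Pi_\gamma$ of $\Pi$, indexed by the group
$\{1,r,\rho,r\rho\}\cong\Z_2^2$. Glue $\Pi_\gamma$ to $\Pi_{\gamma r}$ along
$s$ and $d$, and to $\Pi_{\gamma\rho}$ along $c$. The result is an orientable
hyperbolic surface $P$ of area $2\pi$. The copies of $a$ form two boundary
circles $A$ and $A'$, and the copies of $b$ form one boundary circle $B$, twice
as long. So $P$ is a pair of pants. The element $\sigma=r\rho$ acts on $P$ as
an orientation-preserving involution which exchanges $A$ with $A'$ and rotates
$B$ by half a turn. Set
\begin{gather*}
\SI:=P\big/\{x\sim\sigma x\ \text{ for } x\in A\cup A'\}\,,\\
\SII:=P\big/\{x\sim\sigma x\ \text{ for } x\in B\}\,.
\end{gather*}
Both are hyperbolic surfaces with $\chi=-1$. Since $\sigma$ respects the
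boundary orientation of $P$, neither is orientable. Hence $\SI$ is a Klein
bottle with one hole, and $\SII$ is a projective plane with two holes.

\begin{thm}\label{thm:main}
The surfaces $\SI$ and $\SII$ have the same Dirichlet spectrum.
\end{thm}

\subsection{Splitting of the spectrum}\label{subs:split}

For a closed subspace $E$ of the Sobolev space $H^1$, let $\Spec E$ be the
spectrum of the form $\int|\nabla u|^2$ on $E$ relative to the $L^2$ norm.

Let $P$ be any hyperbolic surface, and let $\sigma$ be a non-trivial isometric
involution of $P$. Let $G\ne\partial P$ be a $\sigma$-invariant union of
boundary circles on which $\sigma$ has no fixed points. Identifying $x$ with
$\sigma x$ for $x\in G$, we get a hyperbolic surface $P_G$ with boundary
$\partial P\setminus G$. Put
\begin{align*}
E_-&=\{u\in H^1_0(P):\ u\circ\sigma=-u\}\,,\\
E_+(G)&=\{u\in H^1(P):\ u\circ\sigma=u,\ \ u=0\text{ on }\partial P\setminus G\}\,.
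\end{align*}

\begin{lem}\label{lem:split}
The Dirichlet spectrum of $P_G$ is the union of $\Spec E_-$, which does not
depend on $G$, and $\Spec E_+(G)$.
\end{lem}

\begin{proof}
The space $H^1_0(P_G)$ consists of those $u\in H^1(P)$ whose trace vanishes on
$\partial P\setminus G$ and is $\sigma$-invariant on $G$. It contains $E_-$ and
$E_+(G)$. The odd part of such a function vanishes on all of $\partial P$, and
its even part lies in $E_+(G)$. Therefore $H^1_0(P_G)=E_-\oplus E_+(G)$. As
$\sigma$ is an isometry, this sum is orthogonal both in $L^2$ and for the form
$\int|\nabla u|^2$.
\end{proof}

In other words, $\Spec E_+(G)$ is the spectrum of the mixed problem on
$P/\sigma$ with the Dirichlet condition on the image of
$\partial P\setminus G$ and the Neumann condition on the rest of the boundary.

\subsection{Proof of Theorem~\ref{thm:main} by transplantation}\label{subs:proof}

We have $\SI=P_{A\cup A'}$ and $\SII=P_B$. A $\sigma$-invariant function
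$u\in H^1(P)$ is the same thing as the pair $(u_1,u_r)$ of its restrictions to
$\Pi_1$ and $\Pi_r$, subject to
\begin{equation}\label{eq:match}
u_1,u_r\in H^1(\Pi)\,,\qquad u_1=u_r\ \text{ on } s\cup c\cup d\,.
\end{equation}
It belongs to $E_+(A\cup A')$ if and only if $u_1$ and $u_r$ vanish on $b$, and
to $E_+(B)$ if and only if they vanish on $a$. The reflection $\tau$ preserves
$s\cup c\cup d$ and exchanges $a$ and $b$. Hence
\[
(u_1,u_r)\longmapsto(u_1\circ\tau,\ u_r\circ\tau)
\]
respects \eqref{eq:match} and maps $E_+(A\cup A')$ bijectively onto $E_+(B)$.
It preserves $\int|u|^2$ and $\int|\nabla u|^2$. The theorem now follows from
Lemma~\ref{lem:split}.\qed

\smallskip
\noindent{\bf Remark.} The quotient $P/\sigma$ is an annulus with one cone
point, and $\tau$ exchanges its two boundary circles. This symmetry does not
lift to $P$, because one of the circles has connected preimage and the other
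does not.

\section{Extensions and generalizations}\label{sec:ext}

\subsection{From pairs of pants to all non-orientable surfaces}\label{subs:all}

Let $N_{g,b}$ denote the sphere with $g\ge1$ cross-caps and $b\ge1$ holes, so
that $\chi(N_{g,b})=2-g-b$.

\begin{thm}\label{thm:all}
For all $g\ge2$ and $b\ge1$ there are Dirichlet isospectral hyperbolic surfaces
homeomorphic to $N_{g,b}$ and to $N_{g-1,b+1}$.
\end{thm}

\begin{proof}
Put $h=g-2$ and $m=b-1$. The case $h=m=0$ is Theorem~\ref{thm:main}.

Let $Q$ be a hyperbolic pair of pants with cuffs $q_1,q_2,q_3$, where
$|q_1|=|q_2|$; the length $|q_3|$ may be prescribed arbitrarily \cite{Bus}.
There is a reflection $\tau$ of $Q$ which exchanges $q_1$ and $q_2$ and acts on
$q_3$ as a reflection. Let $P_0\to Q$ be the double covering whose monodromy is
trivial along $q_1$ and non-trivial along $q_2$ and $q_3$. Then $P_0$ is a
sphere with four holes: $A$ and $A'$ over $q_1$, $B$ over $q_2$, and $D$ over
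$q_3$. The deck involution $\sigma$ preserves orientation, exchanges $A$ and
$A'$, and rotates $B$ and $D$ by half a turn. Even functions on $P_0$ are
functions on $Q$, so they can be composed with $\tau$.

If $(h,m)=(0,1)$, we apply Lemma~\ref{lem:split} to $P_0$ with $G=A\cup A'$ and
with $G=B$. If $(h,m)=(1,0)$, we use $G=A\cup A'\cup D$ and $G=B\cup D$. In
both cases $\tau$ identifies the two spaces $E_+(G)$, and the two surfaces have
the required types.

Suppose now that $h+m\ge2$. We first construct a surface $R$, a disk with $h$
cross-caps and $m$ additional holes, with two commuting involutions $\sigma$
and $\rho$. Start with the closed unit disk in $\mathbb{C}$, with
$\sigma(z)=-z$ and $\rho(z)=\bar z$. At a point of the real axis we may either
remove a small disk, which creates a hole, or perform a real blow-up, which
creates a cross-cap. Doing so at pairs of points $\pm x$, and possibly at the
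origin, we obtain every $(h,m)$ for which $h$ and $m$ are not both odd. If both
are odd, we blow up the origin, and remove a small invariant disk around the
point of the exceptional circle given by the real direction; this point is
fixed by $\sigma$ and by $\rho$. The remaining holes and cross-caps are added
in pairs.

Since $\chi(R)=1-h-m<0$, an invariant conformal class on $R$ contains a unique
hyperbolic metric with geodesic boundary. By uniqueness, this metric is
invariant. On the outer boundary circle, $\sigma$ acts as a half-turn and
$\rho$ as a reflection. Choose $|q_3|$ to be half the length of this circle,
and glue $R$ to $P_0$ along $D$ by an isometry. The two involutions $\sigma$
combine into an involution of $P=P_0\cup R$. Both $\tau$ and $\rho$ induce
reflections of the circle $q_3=D/\sigma$, and after rotating the gluing map we
may assume that these reflections coincide.

Given an even function $u\in H^1(P)$, replace it by $u\circ\tau$ on $P_0$ and
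by $u\circ\rho$ on $R$. The traces on $D$ still agree. We obtain a bijection
$E_+(A\cup A')\to E_+(B)$ which preserves $\int|u|^2$ and $\int|\nabla u|^2$.
By Lemma~\ref{lem:split}, the surfaces $P_{A\cup A'}$ and $P_B$ are Dirichlet
isospectral. They are non-orientable, have Euler characteristic
$-1-h-m=2-g-b$, and have $b$ and $b+1$ holes respectively.
\end{proof}

\subsection{Large families}\label{subs:fam}

\begin{thm}\label{thm:fam}
For every even $k\ge2$ there are $k+1$ mutually Dirichlet isospectral
hyperbolic surfaces having $k,k+1,\dots,2k$ holes.
\end{thm}

\begin{proof}
Double a regular right-angled $4k$-gon along every second side. We get a sphere
$Q$ with holes $q_1,\dots,q_{2k}$, which are permuted cyclically by an isometry
$\tau$. As $k$ is even, there is a double covering $P\to Q$ whose monodromy is
non-trivial exactly along $q_1,\dots,q_k$. Let $\sigma$ be its deck involution.
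For $0\le j\le k$, let $G_j$ be the preimage of $q_{j+1}\cup\dots\cup q_{j+k}$.
Viewed as spaces of functions on $Q$, the $E_+(G_j)$ are carried into one
another by powers of $\tau$. By Lemma~\ref{lem:split} all the surfaces
$P_{G_j}$ are Dirichlet isospectral. The boundary of $P_{G_j}$ has one circle
over each of $q_1,\dots,q_j$, and two circles over each of
$q_{j+k+1},\dots,q_{2k}$. Hence $b(P_{G_j})=2k-j$.
\end{proof}

\subsection{Orientable manifolds built from labelled blocks}\label{subs:or}

The surfaces above are non-orientable. One more dimension allows us to remove
this defect, and to match the Neumann spectra too.

\begin{thm}\label{thm:or}
For every $n\ge3$ there are compact connected orientable $n$-manifolds $M_1$
and $M_2$, locally isometric to $\Hh\times\R^{n-2}$ and with smooth totally
geodesic boundaries, which have the same Dirichlet spectrum and the same
Neumann spectrum, while
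\[
b(M_1)=\tfrac32\,b(M_2)>0\,.
\]
\end{thm}

\begin{proof}
Taking products with a flat torus, we may assume that $n=3$. We shall assemble
a surface from copies of a block by reflections, following a labelling of the
sides as in \cite{DJ}.

\smallskip
\emph{The labels.} Let $C$ be the $\Z_2$-vector space with basis
$e_1,e_2,p,q,f$. Let $w:C\to\{\pm1\}$ be the character which equals $1$ on
$e_1,e_2$ and $-1$ on $p,q,f$. For $(i,j)\in\{0,1\}^2$ put
\[
x=p+i(e_1+e_2)\,,\qquad y=q+j(e_1+e_2)\,,
\]
and form the four quadruples
\begin{equation}\label{eq:labels}
\begin{aligned}
&\text{(i)}\ \ (x,\,0,\,x+e_1,\,f)\,,
&\qquad&\text{(ii)}\ \ (0,\,x,\,x+e_2,\,f)\,,\\
&\text{(iii)}\ \ (x,\,y,\,x+e_2,\,f)\,,
&&\text{(iv)}\ \ (y,\,x,\,x+e_1,\,f)\,.
\end{aligned}
\end{equation}
This gives a list $L_1,\dots,L_{16}$ of quadruples, in which those of types (i)
and (ii) occur twice. In each quadruple, cyclically adjacent entries are
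distinct. The entries span $C$, and $w=-1$ on every non-zero entry.

For a character $\psi$ of $C$, let $\psi'$ be the character obtained by
exchanging the values of $\psi$ on $e_1$ and $e_2$, and keeping its values on
$p,q,f$. We claim that
\begin{equation}\label{eq:perm}
\text{the lists }\ \big(\psi(L_m)\big)_{m=1}^{16}\ \text{ and }\
\big(\psi'(L_m)\big)_{m=1}^{16}\ \text{ differ by a permutation.}
\end{equation}
If $\psi(e_1)=\psi(e_2)$, then $\psi'=\psi$. Otherwise $(\psi(x),\psi(y))$
takes all four values as $(i,j)$ varies, and the same is true for $\psi'$. The
last sign of each quadruple is $\psi(f)=\psi'(f)$. The first three signs are
as follows.
\[
\begin{array}{c|c|c}
 & (e_1,e_2)\mapsto(+,-) & (e_1,e_2)\mapsto(-,+)\\ \hline
\text{(i)}   & {+}{+}{+},\ {+}{+}{+},\ {-}{+}{-},\ {-}{+}{-}
             & {+}{+}{-},\ {+}{+}{-},\ {-}{+}{+},\ {-}{+}{+}\\
\text{(ii)}  & {+}{+}{-},\ {+}{+}{-},\ {+}{-}{+},\ {+}{-}{+}
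             & {+}{+}{+},\ {+}{+}{+},\ {+}{-}{-},\ {+}{-}{-}\\
\text{(iii)} & {+}{+}{-},\ {+}{-}{-},\ {-}{+}{+},\ {-}{-}{+}
             & {+}{+}{+},\ {+}{-}{+},\ {-}{+}{-},\ {-}{-}{-}\\
\text{(iv)}  & {+}{+}{+},\ {-}{+}{+},\ {+}{-}{-},\ {-}{-}{-}
             & {+}{+}{-},\ {-}{+}{-},\ {+}{-}{+},\ {-}{-}{+}
\end{array}
\]
In both columns ${+}{+}{+}$ and ${+}{+}{-}$ occur three times, ${-}{-}{+}$ and
${-}{-}{-}$ occur once, and the other four triples occur twice. This proves
\eqref{eq:perm}.

\smallskip
\emph{The block.} Glue four copies of the pentagon $\Pi$ into a ring, attaching
the side $b$ of each copy to the side $a$ of the next. One boundary curve of
the ring is a closed geodesic, and the other consists of four geodesic sides
meeting at right angles. Attach to the closed geodesic an orientable hyperbolic
surface of genus two with one hole of the same length. Call the result $O_0$,
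and number its four sides cyclically.

The group $\pi_1(O_0)$ is free on generators $a_1,b_1,a_2,b_2$, and the
boundary represents $[a_1,b_1][a_2,b_2]$. Send $a_1,a_2$ to two generators of
the symmetric group $S_{16}$, and $b_1,b_2$ to the identity. Let $O\to O_0$ be
the corresponding regular covering. The surface $O$ is connected and
orientable, and each of its boundary components is a copy of $\partial O_0$.
We may index these components by $\kappa\in S_{16}$, so that the deck
transformation $\tau\in S_{16}$ takes the component $\kappa$ to the component
$\tau\kappa$ and preserves the numbering of the sides. Label the four sides of
the component $\kappa$ by the entries of $L_{\kappa(1)}$.

By \eqref{eq:perm}, for every character $\psi$ there is an isometry $\tau$ of
$O$ such that
\begin{equation}\label{eq:tau}
\psi'\big(\text{label of }\tau S\big)=\psi\big(\text{label of }S\big)
\quad\text{for every side $S$ of $O$.}
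\end{equation}

\smallskip
\emph{The manifolds.} Let $X$ be the quotient of $O\times C$ in which $(z,c)$
is identified with $(z,c+l)$ whenever $z$ lies on a side with label $l$. At a
corner with two non-zero labels, four copies of $O$ meet and form a smooth
interior point. At a corner with a zero label, two copies meet and form a
smooth boundary point. Hence $X$ is a hyperbolic surface, and its geodesic
boundary lies over the sides labelled $0$. It is connected because the labels
span $C$. It is oriented by giving the copy $O\times\{c\}$ the orientation of
$O$ multiplied by $w(c)$. The group $C$ acts on $X$ by isometries, and
$e_1,e_2$ preserve the orientation. For $i=1,2$ set
\[
M_i=\big(X\times\R/2\pi\Z\big)\big/\{(z,t)\sim(e_iz,\,t+\pi)\}\,.
\]
The involution is free and preserves orientation. So $M_i$ is a connected
orientable $3$-manifold with smooth totally geodesic boundary.

\smallskip
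\emph{The spectra.} Fix the Dirichlet or the Neumann condition on $\partial X$.
Let $\Spec_\psi$ be the spectrum of $X$ on functions satisfying
$u(z,c)=\psi(c)u(z,0)$. This is the spectrum of a mixed problem on $O$. In the
Neumann case, the function $u(\cdot,0)$ is required to vanish exactly on the
sides whose label $l$ has $\psi(l)=-1$. In the Dirichlet case it is required to
vanish also on the sides labelled $0$; that is, exactly on the sides with
$(\psi w)(l)=1$. Apply \eqref{eq:tau} to $\psi$ in the first case, and to
$\psi w$ in the second, noting that $(\psi w)'=\psi'w$. In both cases we get
\[
\Spec_\psi=\Spec_{\psi'}\qquad\text{for all }\psi\,.
\]
By separation of variables, the spectrum of $M_i$ consists of the numbers
$\lambda+m^2$, where $\psi$ runs over all characters, $\lambda\in\Spec_\psi$,
and $m\in\Z$ satisfies $(-1)^m=\psi(e_i)$. The map $\psi\mapsto\psi'$ is a
bijection, and $\psi'(e_2)=\psi(e_1)$. Hence $M_1$ and $M_2$ are isospectral
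for both boundary conditions.

\smallskip
\emph{The holes.} Consider a side of $O$ labelled $0$, and let $l,l'$ be the
labels of its neighbours. The boundary circles of $X$ above it correspond to
the cosets of $\langle l,l'\rangle$ in $C$. The holes of $M_i$ above it
correspond to the orbits of $e_i$ on these circles, so there are
$32/|\langle l,l',e_i\rangle|$ of them. For type (i) in \eqref{eq:labels} we
have $l+l'=e_1$, which gives $8$ holes of $M_1$ and $4$ holes of $M_2$. For
type (ii) we have $\{l,l'\}=\{x,f\}$, which gives $4$ holes of each. Each type
occurs on $\nu=4\cdot15!$ boundary components of $O$. Thus $b(M_1)=12\nu$ and
$b(M_2)=8\nu$.
\end{proof}

\section{What can be heard on a hyperbolic surface}\label{sec:pos}

\subsection{Orientability}\label{subs:hear}

It is not an accident that both surfaces in each pair of
Theorem~\ref{thm:all} are non-orientable.

\begin{thm}\label{thm:hear}
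Let $\Sigma_1$ and $\Sigma_2$ be Dirichlet isospectral hyperbolic surfaces. If
one of them is orientable, then so is the other, and in this case they are also
Neumann isospectral.
\end{thm}

Any two non-orientable topological types with the same negative Euler
characteristic are joined by a chain of the steps
$N_{g,b}\leftrightarrow N_{g-1,b+1}$. The Euler characteristic is determined by
the area. Hence Theorems~\ref{thm:all} and~\ref{thm:hear} give the following
description.

\begin{cor}\label{cor:top}
Among hyperbolic surfaces, the Dirichlet spectrum determines orientability and
the Euler characteristic. A topological invariant of non-orientable hyperbolic
surfaces is determined by the Dirichlet spectrum if and only if it is a
function of the Euler characteristic.
\end{cor}

\subsection{The trace formula}\label{subs:trace}

Let $\Sigma$ be a hyperbolic surface. Its universal cover is a convex subset of
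$\Hh$ bounded by disjoint geodesics. Let $\Gamma$ be the group generated by
$\pi_1(\Sigma)$ and by the reflections in these geodesics, so that
$\Sigma=\Gamma\backslash\Hh$. The mirrors of the reflections in $\Gamma$ are
pairwise disjoint; we call them \emph{walls}. Every other non-trivial element
$\gamma\in\Gamma$ is a translation or a glide reflection, of length
$\ell(\gamma)>0$.

The centralizer $Z(\gamma)$ of such an element consists of the elements of
$\Gamma$ which preserve its oriented axis. It is infinite cyclic if the axis is
not a wall. If the axis is a wall, then
$Z(\gamma)=\langle s\rangle\times\langle t\rangle\cong\Z_2\times\Z$, where $s$
is the reflection in the wall and $t\in\pi_1(\Sigma)$ is conjugate to a
boundary loop (after moving the wall by $\Gamma$ if necessary). Put
$n(\gamma)=[Z(\gamma):\langle\gamma\rangle]$.

Let $\psi:\Gamma\to\{\pm1\}$ be a character taking the same value
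$\epsilon_\psi$ on all reflections. Let $\lambda_j=\frac14+r_j^2$ be the
eigenvalues of the Laplacian on functions with $u\circ\gamma=\psi(\gamma)u$.
The trivial character gives the Neumann spectrum of $\Sigma$. The Dirichlet
spectrum is given by the character $\psi_D$ which equals $-1$ on reflections
and $1$ on $\pi_1(\Sigma)$. For $\ell>0$ define
\[
\alpha_\psi(\ell)=\sum_{\substack{\text{translations }[\gamma]\\
\ell(\gamma)=\ell}}\frac{\psi(\gamma)}{n(\gamma)}\,,\qquad
\beta_\psi(\ell)=\sum_{\substack{\text{glide reflections }[\gamma]\\
\ell(\gamma)=\ell}}\frac{\psi(\gamma)}{n(\gamma)}\,,
\]
where $[\gamma]$ runs over conjugacy classes in $\Gamma$. These sums are
finite, and they vanish outside a set of $\ell$ which is finite in every
bounded interval.

Let $F$ be an even smooth function on $\R$, either compactly supported or
Gaussian, and put $\hat F(r)=\int F(u)e^{iru}\,du$. The Selberg trace formula
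\cite{Sel}, see also \cite{Gui,DR2}, reads
\begin{equation}\label{eq:trace}
\begin{split}
\sum_j\hat F(r_j)={}&\frac{\Area(\Sigma)}{4\pi}\int_\R\hat F(r)\,r\tanh(\pi r)\,dr
+\epsilon_\psi\frac{|\partial\Sigma|}{4}F(0)\\
&+\sum_{\ell>0}\ell F(\ell)\left(\frac{\alpha_\psi(\ell)}{2\sinh(\ell/2)}
+\frac{\beta_\psi(\ell)}{2\cosh(\ell/2)}\right).
\end{split}
\end{equation}
Let us recall where the weights come from. The point-pair invariant
$k\big(4\sinh^2\frac d2\big)$, with $d$ the distance, is related to $F$ by
$F(\ell)=\int_\R k\big(4\sinh^2\frac\ell2+x^2\big)\,dx$. The class $[\gamma]$
contributes $\psi(\gamma)/n(\gamma)$ times the integral of the kernel over
$\langle\gamma\rangle\backslash\Hh$. For a point $z$ at signed distance $y$
from the axis,
\[
4\sinh^2\tfrac{d(z,\gamma z)}2=4\sinh^2\tfrac\ell2+c^2\sinh^2y\,,
\]
where $c=2\sinh\frac\ell2$ for a translation and $c=2\cosh\frac\ell2$ for a
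glide reflection. The integral therefore equals $\ell F(\ell)/c$. The same
computation with $\ell=0$ and $c=2$ gives the term due to the reflections.

\begin{lem}\label{lem:mult}
There is a constant $K=K(\Sigma)$ such that
$|\beta_\psi(\ell)|\le Ke^{3\ell/4}$ for all $\psi$ and all $\ell\ge2$.
\end{lem}

\begin{proof}
Since $|\beta_\psi|\le\beta_1$, it suffices to treat the trivial character, for
which $\alpha_1,\beta_1\ge0$. Fix an even smooth $\varphi\ge0$ supported in
$[-1,1]$, with $\varphi(0)=1$. For $0<\varepsilon\le1$ take
\[
F(u)=\varphi\Big(\frac{u-\ell}\varepsilon\Big)
+\varphi\Big(\frac{u+\ell}\varepsilon\Big)\,,\qquad
\hat F(r)=2\varepsilon\,\hat\varphi(\varepsilon r)\cos(r\ell)\,.
\]
Then $F(0)=0$. The finitely many imaginary $r_j$ satisfy $|r_j|\le\frac12$ and
contribute $O(\varepsilon e^{\ell/2})$ to \eqref{eq:trace}. By Weyl's law the
real $r_j$ contribute $O(\varepsilon^{-1})$, and so does the area term. All
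terms of the last sum are non-negative, whence
\[
\frac{\ell\,\beta_1(\ell)}{2\cosh(\ell/2)}
=O\big(\varepsilon e^{\ell/2}+\varepsilon^{-1}\big)\,.
\]
It remains to take $\varepsilon=e^{-\ell/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hear}}\label{subs:sep}

The Dirichlet spectrum determines $\Area(\Sigma)$ and $|\partial\Sigma|$ by the
heat trace asymptotics \cite{MS}. By \eqref{eq:trace} it then determines the
function $\alpha_{\psi_D}(\ell)+\beta_{\psi_D}(\ell)\tanh(\ell/2)$. The main
step is to separate the two summands. For the trivial character this was done
by Doyle and Rossetti \cite{DR1,DR2}. We use their idea that a cancellation
would force too many geodesics to have the same length.

\begin{prop}\label{pr:sep}
Dirichlet isospectral hyperbolic surfaces have the same function
$\alpha_{\psi_D}$ and the same function $\beta_{\psi_D}$.
\end{prop}

\begin{proof}
Let $\gamma$ be a translation or a glide reflection, and let $k$ be the odd
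part of $n(\gamma)$. Any root of $\gamma$ lies in $Z(\gamma)$. By the structure
of $Z(\gamma)$, there is a unique $\delta$ with $\delta^k=\gamma$, and
$n(\delta)=n(\gamma)/k$ is a power of two. As $k$ is odd,
$\psi_D(\delta)=\psi_D(\gamma)$, and $\delta$ is a glide reflection if and only
if $\gamma$ is one. Let $\alpha^*$ and $\beta^*$ be the parts of the sums
$\alpha_{\psi_D}$ and $\beta_{\psi_D}$ coming from classes for which $n$ is a
power of two. Then
\begin{equation}\label{eq:odd}
\alpha_{\psi_D}(\ell)=\sum_{k\text{ odd}}\frac{\alpha^*(\ell/k)}k\,,\qquad
\beta_{\psi_D}(\ell)=\sum_{k\text{ odd}}\frac{\beta^*(\ell/k)}k\,.
\end{equation}

For the rest of this proof, $\alpha,\beta,\alpha^*,\beta^*$ denote the
\emph{differences} of the functions
$\alpha_{\psi_D},\beta_{\psi_D},\alpha^*,\beta^*$ for the two surfaces. They
are rational-valued, they satisfy \eqref{eq:odd}, and
\begin{equation}\label{eq:tanh}
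\alpha(\ell)=-\beta(\ell)\tanh(\ell/2)\qquad\text{for all }\ell>0\,.
\end{equation}
Let $\ell_{\min}$ be the least positive length in either group. Since
$n(\delta)\le2\ell(\delta)/\ell_{\min}$, the values of $\alpha^*$ and $\beta^*$
on $(0,\ell]$ become integers after multiplication by $T(\ell)$, the largest
power of two not exceeding $2\ell/\ell_{\min}$.

If $\alpha(\ell)$ or $\beta(\ell)$ is non-zero, then \eqref{eq:tanh} shows that
$\tanh(\ell/2)$ is rational, and hence so is $e^\ell$. By M\"obius inversion of
\eqref{eq:odd}, if $\alpha^*(\ell)$ or $\beta^*(\ell)$ is non-zero, then
$\alpha$ or $\beta$ is non-zero at $\ell/k$ for some odd $k$. Therefore
\begin{equation}\label{eq:rat}
\big(\alpha^*(\ell),\beta^*(\ell)\big)\ne(0,0)\quad\Longrightarrow\quad
e^\ell\in\Q\,.
\end{equation}

Suppose that $\beta^*\not\equiv0$, and let $\ell_0$ be the least length with
$\beta^*(\ell_0)\ne0$. Write $e^{\ell_0}=u/v$ with coprime integers $u>v\ge1$.
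Let $E$ be the greatest common divisor of the exponents in the prime
factorization of $u/v$. Take a large prime $p$ and put $\ell=p\ell_0$. By
\eqref{eq:rat}, an index $k$ can contribute to \eqref{eq:odd} at $\ell$ only if
$(u/v)^{p/k}\in\Q$, that is, only if $k$ divides $pE$. Hence
\[
D\alpha(\ell),\ D\beta(\ell)\in\Z\,,\qquad\text{where }\
D=pE\,T(\ell)=O(\ell^2)\,.
\]

Next, $\beta(\ell)\ne0$. Indeed, the terms of \eqref{eq:odd} with $p\nmid k$
have denominators prime to $p$. By the minimality of $\ell_0$, the only
non-zero term with $p\mid k$ is $\beta^*(\ell_0)/p$, and for large $p$ its
denominator is divisible by $p$.

Now \eqref{eq:tanh} says that
\[
D\alpha(\ell)\,(u^p+v^p)=-D\beta(\ell)\,(u^p-v^p)\,.
\]
The greatest common divisor of $u^p+v^p$ and $u^p-v^p$ divides $2$. So
$u^p+v^p$ divides the non-zero integer $2D\beta(\ell)$, and
\[
|\beta(\ell)|\ge\frac{u^p}{2D}\ge\frac{e^\ell}{2D}\,.
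\]
For large $p$ this contradicts Lemma~\ref{lem:mult}. Thus $\beta^*\equiv0$.
Then $\beta\equiv0$ by \eqref{eq:odd}, and $\alpha\equiv0$ by \eqref{eq:tanh}.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:hear}. Let $\omega$ be the
orientation character of $\Gamma$, and put $\psi=\psi_D\,\omega$. Then
\[
\epsilon_\psi=1\,,\qquad\alpha_\psi=\alpha_{\psi_D}\,,\qquad
\beta_\psi=-\beta_{\psi_D}\,.
\]
By Proposition~\ref{pr:sep}, the right-hand side of \eqref{eq:trace} for this
character is the same for $\Sigma_1$ and $\Sigma_2$. Taking Gaussian $F$, we
see that the corresponding heat traces, and hence the spectra, coincide. Zero
belongs to the spectrum of $\psi$ if and only if $\psi$ is trivial. Since
$\psi$ equals $1$ on reflections and $\omega$ on $\pi_1(\Sigma)$, this happens
if and only if $\Sigma$ is orientable. In that case the spectrum of $\psi$ is
the Neumann spectrum of $\Sigma$.\qed

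\subsection{A necessary condition on the lengths of the holes}\label{subs:nes}

In the main example one hole is traded for two holes of half its length. No
trade in which the ratio of lengths is not a power of two is possible.

\begin{prop}\label{pr:dyadic}
For every $x>0$, the Dirichlet spectrum of a hyperbolic surface determines the
total length of those holes whose lengths belong to $\{2^jx:\ j\in\Z\}$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:sep} and \eqref{eq:odd}, the spectrum determines the
function $\beta^*$ of the surface. Let $\delta$ be a glide reflection such that
$n(\delta)$ is a power of two. If its axis is not a wall, then $\delta$ is an
odd power of a generator of $Z(\delta)$. So $n(\delta)=1$, and its class
contributes an integer to $\beta^*$.

The remaining classes are those of the elements $st^{\pm2^j}$, $j\ge0$, with
one pair $(s,t)$ for each hole. The two signs give different classes, because
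no element of $\Gamma$ reverses the direction of a wall. Each of these classes
has $n=2^{j+1}$ and $\psi_D=-1$. Consequently
\[
\beta^*(\ell)\equiv-\frac1\ell\sum L\pmod{\Z}\,,
\]
where $L$ runs over the lengths of the holes, with multiplicities, that belong
to $\{\ell,\ell/2,\ell/4,\dots\}$. Take $\ell=2^Nx>|\partial\Sigma|$. Then the
sum is the total length in question. As it is smaller than $\ell$, it is
determined by the congruence.
\end{proof}

\subsection{Can one hear the holes of an orientable surface?}\label{subs:open}

Theorems~\ref{thm:main} and~\ref{thm:or} leave out exactly one combination of
dimension and orientability.

\begin{quest}
Can two orientable surfaces with smooth boundaries be Dirichlet isospectral and
have different numbers of holes, and therefore different genera?
\end{quest}

For hyperbolic surfaces, such a pair would have to be Neumann isospectral by
Theorem~\ref{thm:hear}, and the lengths of the holes would be constrained by
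Proposition~\ref{pr:dyadic}. If cone points of angle $\pi$ are allowed, the
answer is yes. Indeed, the terms with $m=0$ in the proof of
Theorem~\ref{thm:or} show that the orientable hyperbolic orbifolds
$X/\langle e_1\rangle$ and $X/\langle e_2\rangle$ are Dirichlet and Neumann
isospectral, and they have $12\nu$ and $8\nu$ smooth geodesic holes. We do not
know how to remove the cone points without raising the dimension.

\begin{thebibliography}{GPPS}

\bibitem[BW]{BW} P. B\'erard and D. Webb, \emph{One can't hear orientability of
surfaces}, Math. Z. \textbf{300} (2022), 139--160.

\bibitem[Bus]{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Progr. Math. \textbf{106}, Birkh\"auser, Boston, 1992.

\bibitem[DJ]{DJ} M. Davis and T. Januszkiewicz, \emph{Convex polytopes, Coxeter
orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem[DR1]{DR1} P. Doyle and J. P. Rossetti, \emph{Isospectral hyperbolic
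surfaces have matching geodesics}, New York J. Math. \textbf{14} (2008),
193--204.

\bibitem[DR2]{DR2} P. Doyle and J. P. Rossetti, \emph{Laplace-isospectral
hyperbolic 2-orbifolds are representation-equivalent}, arXiv:1103.4372.

\bibitem[GPPS]{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. Sher,
\emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math.
Proc. Cambridge Philos. Soc. \textbf{157} (2014), 379--389.

\bibitem[GWW]{GWW} C. Gordon, D. Webb and S. Wolpert, \emph{Isospectral plane
domains and surfaces via Riemannian orbifolds}, Invent. Math. \textbf{110}
(1992), 1--22.

\bibitem[Gui]{Gui} L. Guillop\'e, \emph{Sur la distribution des longueurs des
g\'eod\'esiques ferm\'ees d'une surface compacte \`a bord totalement
g\'eod\'esique}, Duke Math. J. \textbf{53} (1986), 827--848.

\bibitem[Her]{Her} P. Herbrich, \emph{On inaudible properties of broken drums
-- isospectrality with mixed Dirichlet-Neumann boundary conditions},
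arXiv:1111.6789.

\bibitem[JLNP]{JLNP} D. Jakobson, M. Levitin, N. Nadirashvili and
I. Polterovich, \emph{Spectral problems with mixed Dirichlet-Neumann boundary
conditions: isospectrality and beyond}, J. Comput. Appl. Math. \textbf{194}
(2006), 141--155.

\bibitem[K]{K} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math.
Monthly \textbf{73} (1966), no.~4, part II, 1--23.

\bibitem[LPP]{LPP} M. Levitin, L. Parnovski and I. Polterovich,
\emph{Isospectral domains with mixed boundary conditions}, J. Phys. A
\textbf{39} (2006), 2073--2082.

\bibitem[MS]{MS} H. P. McKean and I. M. Singer, \emph{Curvature and the
eigenvalues of the Laplacian}, J. Differential Geometry \textbf{1} (1967),
43--69.

\bibitem[Sel]{Sel} A. Selberg, \emph{Harmonic analysis and discontinuous groups
in weakly symmetric Riemannian spaces with applications to Dirichlet series},
J. Indian Math. Soc. \textbf{20} (1956), 47--87.

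\bibitem[Sun]{Sun} T. Sunada, \emph{Riemannian coverings and isospectral
manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\end{thebibliography}

\end{document}
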